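\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\title{Hessian cutoffs in oscillatory integrals via one-dimensional stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gressman's uniform estimate for two-dimensional oscillatory integrals cut off to the set where the Hessian determinant has size $\epsilon$. The main observation is that the cutoff can be frozen on a curve at the cost of one integration by parts. The standard one-dimensional estimates then apply. The argument also shows that the original hypotheses on the coordinate axes are unnecessary.
\end{abstract}

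Phong, Stein, and Sturm \cite{pss} showed that an oscillatory integral operator with polynomial phase $\Phi$, localized to the set where $\partial_1\partial_2\Phi$ has size $\epsilon$, has $L^2$ norm $O((\lambda\epsilon)^{-1/2})$. Gressman \cite{gressman} studied a counterpart for scalar integrals in the plane. Write $H_\Phi:=\det\hess\Phi$, let $\chi$ be smooth and supported in $[-2,-1]\cup[1,2]$, and set
\[
I(\Phi,\psi;\lambda,\epsilon,\xi):=\int_{\R^2} e^{i\lambda(\Phi(x)+\xi\cdot x)}\chi(\epsilon^{-1}H_\Phi(x))\psi(x)\,dx .
\]
Stationary phase suggests the bound $\lambda^{-1}\epsilon^{-1/2}$. Gressman noted that it fails for $\Phi=(x_2+x_1^2)^2$, and proved it, in one case with a logarithmic loss, under a condition on the Newton polygon. We know of no other proof of his theorem. The general uniform estimates of \cite{abz,lo1} lose a full power of the determinant, and the damping theorems of \cite{cdmm,lo2} require convexity.

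Let $\Phi=\sum A_\alpha x^\alpha$ be real analytic near the origin, with $\Phi(0)=0$ and $\nabla\Phi(0)=0$. Its Newton polygon $\Gamma$ is the convex hull of the quadrants $\alpha+[0,\infty)^2$ with $A_\alpha\neq0$. For a vertex or compact edge $e$, put $\phi_e:=\sum_{\alpha\in e}A_\alpha x^\alpha$. A gradient map $\nabla\phi$ has \emph{at worst a Whitney fold} at $p$ exactly when
\begin{equation}\label{fold}
v\cdot\nabla H_\phi(p)\neq0\quad\text{for every nonzero } v\in\ker\hess\phi(p).
\end{equation}
Throughout, $\Lambda(\epsilon):=\log(2+\epsilon^{-1})$.

\begin{theorem}\label{main}
Suppose that, for every compact edge $e$ of $\Gamma$, the polynomial $\phi_e$ satisfies \eqref{fold} at all points off the coordinate axes. Then the origin has a neighborhood $U$ such that, for each $\psi\in C_c^\infty(U)$ and each $\chi$ as above,
\[
|I(\Phi,\psi;\lambda,\epsilon,\xi)|\leq C\lambda^{-1}\epsilon^{-1/2}\Lambda(\epsilon)^s
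\]
with $C$ independent of $\lambda,\epsilon>0$ and $\xi\in\R^2$. Here $s=1$ if $\Gamma$ has a vertex on the diagonal, and $s=0$ otherwise.
\end{theorem}

This contains Theorem 1 of \cite{gressman}, where edges that reach an axis must also satisfy a fold condition on a coordinate axis. The logarithm is written there as $\log(1/\epsilon)$. The difference is immaterial: our proof incurs the logarithm only when $H_\Phi(0)=0$, and then the integral vanishes for $\epsilon>1/2$ once $U$ is small.

The proof has a local part and a summation. In \cite{gressman} the local estimate is obtained by integrating first along the level curves of $H_\Phi$. That argument uses a stationary phase expansion derived from a Schr\"odinger equation, followed by a special van der Corput lemma for phases whose second derivative is known only up to a multiple of the first. In Section \ref{localsec} we integrate along straight lines instead. The cutoff is rough on these lines, but replacing it by its value at the critical point of each line costs only $\lambda^{-1}\Lambda(\epsilon)^2$. What remains is a textbook computation. In Section \ref{globalsec} we rescale dyadic boxes and add up their contributions in one double geometric series, which serves for vertices and edges alike.

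Several ingredients are borrowed. The bi-dyadic decomposition, the merging of boxes along the axes, and the observation that only boundedly many boxes are stationary are taken from \cite{gressman}. Applying stationary phase in one variable and van der Corput's lemma in the other is classical; see \cite{cs}, and especially Greenblatt \cite{greenblatt}, where the Hessian determinant arises as it does in \eqref{second}. Near the axes we factor $H_\Phi$ into Puiseux roots, as Phong and Stein \cite{ps} did for $\partial_1\partial_2\Phi$.

\section{Local Oscillatory Integral Analysis}\label{localsec}

We use two standard one-dimensional facts, valid for real phases and all $\lambda>0$. The first is stationary phase \cite[Theorem 7.7.5]{hormander}. If $F'(0)=0$, $|F''|\geq c>0$ on $[-3\delta,3\delta]$, and $\Psi$ is supported in $[-2\delta,2\delta]$, then
\begin{equation}\label{sp}
\int e^{i\lambda F}\Psi\,dt=\sqrt{2\pi}\,e^{\pm i\pi/4}\,\frac{e^{i\lambda F(0)}\Psi(0)}{|\lambda F''(0)|^{1/2}}+O(\lambda^{-1}).
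\end{equation}
The sign is that of $F''$, and the constant depends only on $c$, $\delta$, and bounds for $\|F''\|_{C^2}$ and $\|\Psi\|_{C^2}$. The second is van der Corput's lemma \cite[p.~334]{stein}. If $|g''|\geq\mu>0$ on an interval $T$, then
\begin{equation}\label{vdc}
\Big|\int_T e^{i\lambda g}\omega\,dy\Big|\lesssim(\lambda\mu)^{-1/2}\big(\|\omega\|_{L^\infty(T)}+\|\omega'\|_{L^1(T)}\big).
\end{equation}

\subsection{Transverse sequences of phases}

Where $\partial_1^2\phi\neq0$, the vector field $V_\phi:=\partial_2-(\partial_1\partial_2\phi/\partial_1^2\phi)\,\partial_1$ satisfies
\begin{equation}\label{field}
V_\phi\,\partial_1\phi=0,\qquad V_\phi\,\partial_2\phi=H_\phi/\partial_1^2\phi .
\end{equation}
Suppose real phases $\phi_\nu$ converge to $\phi$ in $C^\infty$ near $p$. Call the sequence \emph{transverse} at $p$ if, after a rotation of coordinates, $\partial_1^2\phi(p)\neq0$ and on a fixed neighborhood of $p$ we can write
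\begin{equation}\label{trans}
H_{\phi_\nu}=c_\nu\prod_{k=1}^n\ell_{k,\nu},\qquad \ell_{k,\nu}\to\ell_k\text{ in }C^\infty,\qquad |\ell_k(p)|+|V_\phi\ell_k(p)|>0 .
\end{equation}
The constants $c_\nu$ and the factors may be complex.

The basic example has one factor: \emph{if the limit $\phi$ satisfies \eqref{fold} at $p$, the sequence is transverse at $p$.} Indeed, \eqref{fold} forces $\hess\phi(p)\neq0$, so a rotation gives $\partial_1^2\phi(p)\neq0$. If $H_\phi(p)=0$, then $V_\phi(p)$ lies in the kernel of the Hessian by \eqref{field}, so $V_\phi H_\phi(p)\neq0$.

\begin{proposition}\label{local}
Let $\phi_\nu\to\phi$ be transverse at every point of a compact set $K$. There is a constant $C$ such that, for all sufficiently large $\nu$,
\begin{align}
\int_K\big|\nabla[\chi(\epsilon^{-1}H_{\phi_\nu})]\big|\,dx&\leq C\Lambda(\epsilon),\label{bv}\\
|I(\phi_\nu,\psi;\lambda,\epsilon,\xi)|&\leq C\lambda^{-1}\epsilon^{-1/2}\label{loc}
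\end{align}
for all $\lambda,\epsilon,\xi$ and all $\chi,\psi$ of $C^2$ norm at most one with $\operatorname{supp}\psi\subset K$.
\end{proposition}

\subsection{Freezing the cutoff}

\begin{proof}[Proof of Proposition \ref{local}]
By a partition of unity, it suffices to work near one point, say $p=0$, in the coordinates of \eqref{trans}. Reorder the factors and multiply them by constants so that $\ell_k(0)=0$ and $V_\phi\ell_k(0)=1$ for $k\leq m$, while $\ell_k(0)=1$ for $k>m$. The Leibniz rule gives $V_\phi^m(\prod\ell_k)(0)=m!$.

Abbreviate $f:=\phi_\nu+\xi\cdot x$, $H:=H_{\phi_\nu}$, $V:=V_{\phi_\nu}$, $b:=\chi(\epsilon^{-1}H)$, and $\Lambda:=\Lambda(\epsilon)$. By continuity there are $c,\delta>0$ such that, for large $\nu$ and all $x,x'\in Q:=[-4\delta,4\delta]^2$,
\begin{gather}
|\partial_1^2f(x)|\geq c,\qquad |V^mH(x)|\geq\tfrac12|c_\nu|,\label{setup1}\\
\operatorname{Re}\big(V(x')\cdot\nabla\ell_{k,\nu}(x)\big)\geq\tfrac12\quad(k\leq m),\qquad|\ell_{k,\nu}(x)|\geq\tfrac12\quad(k>m).\label{setup2}
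\end{gather}
In particular $|c_\nu|\lesssim1$. We may assume $c_\nu\neq0$ and $\epsilon\lesssim1$, since otherwise $b=0$ on $Q$. Thus $\Lambda^2\lesssim\epsilon^{-1/2}$. On the support of $b$ we have $\epsilon\approx|H|\lesssim|\ell_{k,\nu}|$ for every $k$, and hence
\begin{equation}\label{logder}
|\nabla b|\lesssim\frac{|\nabla H|}{|H|}\lesssim\sum_k\frac1{\epsilon+|\ell_{k,\nu}|}.
\end{equation}
Fix $\rho\leq\delta$, independent of $\nu$, so small that $\partial_1\phi_\nu$ varies by at most $c\delta/2$ on $Q':=[-\rho,\rho]^2$. We prove both estimates with $Q'$ in place of $K$.

\medskip\noindent\emph{The critical curve.}
Suppose first that $|\partial_1f|\leq c\delta$ on $Q'$. For $|y|\leq\rho$ there is then a unique $X(y)\in[-\delta,\delta]$ with $\partial_1f(X(y),y)=0$. Implicit differentiation shows that $(X'(y),1)=V(X(y),y)$. Substitute
\[
x=(X(y)+t,\,y),\qquad|t|\leq3\delta,\quad|y|\leq\rho .
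\]
The Jacobian is one, these points lie in $Q$, and $|t|\leq2\delta$ on $Q'$. Let $F,B,\Psi$ denote $f,b,\psi$ as functions of $(t,y)$. For fixed $t$ and $k\leq m$, the $y$-derivative of $\operatorname{Re}\ell_{k,\nu}$ is at least $1/2$ by \eqref{setup2}. Integrating \eqref{logder} therefore gives
\begin{equation}\label{slice}
\int_{-\rho}^{\rho}|\nabla b(X(y)+t,y)|\,dy\lesssim\Lambda\qquad\text{for every }|t|\leq3\delta .
\end{equation}

The estimate \eqref{bv} does not involve $\xi$, so it follows by taking $\xi=-\nabla\phi_\nu(0)$ and integrating \eqref{slice} in $t$. Moreover, if $|\partial_1f|>c\delta$ somewhere on $Q'$, then $|\partial_1f|\geq c\delta/2$ on all of $Q'$, and one integration by parts with \eqref{bv} gives $|I|\lesssim\lambda^{-1}\Lambda$. So it is enough to prove \eqref{loc} in the case $|\partial_1f|\leq c\delta$.

In that case $\partial_tF=tG$, where $G:=\int_0^1(\partial_t^2F)(\tau t,y)\,d\tau$ satisfies $|G|\geq c$ and $\|G\|_{C^1}\lesssim1$. Split the cutoff as
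\[
B(t,y)=B(0,y)+tq(t,y),\qquad q(t,y):=\int_0^1(\partial_tB)(\tau t,y)\,d\tau .
\]

\medskip\noindent\emph{The error term.}
By \eqref{slice}, $\int|q|\,dy\lesssim\Lambda$ for each $t$. We also have $t\,\partial_tq=\partial_tB-q$ and $|\partial_tq|\leq\sup|\partial_t^2B|\lesssim\epsilon^{-2}$, so
\[
\iint|\partial_tq|\,dy\,dt\lesssim\int_{-3\delta}^{3\delta}\min\Big\{\epsilon^{-2},\frac{\Lambda}{|t|}\Big\}\,dt\lesssim\Lambda^2 .
\]
One integration by parts now yields
\[
\Big|\iint e^{i\lambda F}\,tq\,\Psi\,dt\,dy\Big|\leq\frac1\lambda\iint\Big|\partial_t\Big(\frac{q\Psi}{G}\Big)\Big|\,dt\,dy\lesssim\lambda^{-1}\Lambda^2 .
\]

\medskip\noindent\emph{The main term.}
Put $g(y):=F(0,y)$ and $u(y):=H(X(y),y)$. By \eqref{sp}, the contribution of $B(0,y)$ is $O(\lambda^{-1})$ plus a constant times
\begin{equation}\label{mainterm}
\lambda^{-1/2}\int_{-\rho}^\rho e^{i\lambda g(y)}\chi(\epsilon^{-1}u(y))\frac{\Psi(0,y)}{|G(0,y)|^{1/2}}\,dy .
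\end{equation}
The last factor is bounded in $C^1$. Since $g'(y)=\partial_2f(X(y),y)$, the second identity in \eqref{field} gives
\begin{equation}\label{second}
g''(y)=u(y)/G(0,y).
\end{equation}
The set $\{\epsilon\leq|u|\leq2\epsilon\}$ is covered by $O(1)$ nonoverlapping intervals on each of which $|u|\gtrsim\epsilon$ and $\int|u'|\lesssim\epsilon$. For $m\geq1$ this holds because $u^{(m)}=V^mH$ never vanishes, so that $u$ has at most $m$ intervals of monotonicity by Rolle's theorem. For $m=0$ we have $|u'|\lesssim|c_\nu|\approx|u|$, and if the set is nonempty then $[-\rho,\rho]$ itself will do. Applying \eqref{vdc} on each interval bounds \eqref{mainterm} by a constant times $\lambda^{-1/2}(\lambda\epsilon)^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{globalsec}

If $H_\Phi\equiv0$ there is nothing to prove. If $H_\Phi(0)\neq0$, apply Proposition \ref{local} to the constant sequence $\Phi$. We exclude both cases from now on. Then $(1,1)$ is not a vertex of $\Gamma$, since that would force $A_{(2,0)}A_{(0,2)}=0$ and $H_\Phi(0)=-A_{(1,1)}^2\neq0$.

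Fix a smooth $\theta$ supported in $[-2,2]$ and equal to one on $[-1,1]$, and let $\eta(t):=\theta(t)-\theta(2t)$. The products $\eta(2^{j_1}x_1)\eta(2^{j_2}x_2)$, for integers $j_1,j_2\geq0$, sum to one on $[-1,1]^2$ off the axes.

We merge some of these terms, using a large integer $L$ that depends only on $\Phi$. If $\Gamma$ has a vertex $(a,0)$, let $\kappa\geq0$ be the least number such that $\alpha_1+\kappa\alpha_2\geq a$ on $\Gamma$; it is rational. For each $j_1$, replace the terms with $j_2\geq\kappa j_1+L$ by their sum, the \emph{axis piece}
\[
\eta(2^{j_1}x_1)\theta(2^{j_2}x_2),\qquad j_2=\lceil\kappa j_1\rceil+L,
\]
and index it by this pair $j=(j_1,j_2)$. Treat a vertex $(0,a')$ symmetrically, with exponent $\kappa'$. If both vertices occur, then $\kappa a'\geq a$ and $\kappa'a\geq a'$, so $\kappa\kappa'\geq1$ and no term is merged twice. The remaining terms are the \emph{ordinary pieces}. Let $J_N$ be the set of indices of the pieces whose supports meet $(-2^{-N},2^{-N})^2$.

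Define
\[
D_jx:=(2^{-j_1}x_1,2^{-j_2}x_2),\qquad d(j):=\min_{\alpha\in\Gamma}\alpha\cdot j,\qquad\Phi_j:=2^{d(j)}\,\Phi\circ D_j .
\]
Composed with $D_j$, the piece with index $j$ becomes a function $\eta_j$ equal to $\eta\otimes\eta$, $\eta\otimes\theta$, or $\theta\otimes\eta$. Let $K_j$ be its support.

The phases $\Phi_j$ with $j_1,j_2\geq L$ have a common majorant. To see this, let $\beta$ be a vertex minimizing $\beta\cdot(j-(L,L))$. For all $\alpha\in\Gamma$ we then have $\alpha\cdot j-L|\alpha|\geq d(j)-L|\beta|$, where $|\alpha|=\alpha_1+\alpha_2$. The coefficient of $x^\alpha$ in $\Phi_j$ is thus at most $C_L2^{-L|\alpha|}|A_\alpha|$ in size, and for large $L$ this majorant converges on the complex polydisc of radius $3$. Consequently these $\Phi_j$ are bounded in $C^\infty$ near $[-2,2]^2$, and convergence of their coefficients implies convergence in $C^\infty$.

\subsection{Limits of the Rescaled Phases}

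Let $\mathcal R$ be the union of the finitely many rays $\{\tau w:\tau\geq0\}$, where $w$ is an inner normal to a compact edge or one of the vectors $(1,\kappa)$, $(\kappa',1)$ when these are defined.

\begin{lemma}\label{limits}
Every sequence of indices $j^\nu\in J_\nu$ has a subsequence along which $K_j$ is a fixed set $K$ and $\Phi_j$ converges to a limit $\phi$. This subsequence is transverse at every point of $K$, and $\nabla\phi\neq0$ on $K$. If $\dist(j^\nu,\mathcal R)\to\infty$, then neither $\partial_1\phi$ nor $\partial_2\phi$ vanishes on $K$.
\end{lemma}

\begin{proof}
We may assume that $\eta_j$ is the same for all terms.

\medskip\noindent\emph{Ordinary pieces.}
Here $j_1,j_2\to\infty$ and $K$ avoids the axes. Pass to a subsequence along which, for each vertex $\alpha$, the nonnegative integer $\alpha\cdot j-d(j)$ is constant or tends to infinity. The same alternative then holds for every $\alpha\in\Gamma$. The set $e$ on which these nonnegative affine functions stay bounded is a nonempty bounded face of $\Gamma$, that is, a vertex or a compact edge. Thus $\Phi_j$ converges to $\phi=2^{d(j)}\phi_e\circ D_j$, which is the same polynomial for all $j$ in the subsequence.

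Suppose $e$ is an edge with endpoints $\alpha,\beta$. Then $(\alpha-\beta)\cdot j$ is constant, so $\dist(j,\mathcal R)$ is bounded. Dilations preserve \eqref{fold}, which gives transversality. If $\nabla\phi$ vanished at some $p\in K$, then by quasihomogeneity it would vanish along the regular curve $\tau\mapsto(\tau^{w_1}p_1,\tau^{w_2}p_2)$, where $w$ is normal to $e$. The tangent $v$ of this curve would lie in the kernel of the Hessian at each of its points. So $H_\phi$ would vanish on the curve, giving $v\cdot\nabla H_\phi=0$ and contradicting \eqref{fold}.

Suppose $e$ is a single vertex $\alpha$. If $\alpha=(a,0)$, the inequality $j_2<\kappa j_1+L$ forces $\kappa>0$, so a second vertex $\beta$ satisfies $\beta_1+\kappa\beta_2=a$. But then $\beta\cdot j\leq\alpha\cdot j+L\beta_2$ and $\beta\in e$, a contradiction. Likewise $\alpha\neq(0,a')$. Hence $\phi$ is a nonzero multiple of $x^\alpha$ with $\alpha_1,\alpha_2\geq1$. Both partial derivatives of $x^\alpha$ are nonzero on $K$, as is its Hessian determinant $\alpha_1\alpha_2(1-|\alpha|)x_1^{2\alpha_1-2}x_2^{2\alpha_2-2}$. All the conclusions follow.

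\medskip\noindent\emph{Axis pieces.}
By symmetry, take the vertex $(a,0)$. Then $j_1\to\infty$ and $\dist(j,\mathcal R)$ is bounded. Along a subsequence, $j_2=\kappa j_1+\sigma$ with $\sigma\geq L$ fixed. We have $d(j)=aj_1$, and $\Phi_j$ converges to
\[
\phi=\sum_{\alpha_1+\kappa\alpha_2=a}A_\alpha x_1^{\alpha_1}(2^{-\sigma}x_2)^{\alpha_2}=A_{(a,0)}x_1^a+O(2^{-L}),
\]
with the error measured in $C^2([-2,2]^2)$. Since $a\geq2$ and $L$ is large, $\partial_1\phi$ and $\partial_1^2\phi$ do not vanish on $K$.

It remains to verify \eqref{trans}, and by reflection we may take $x_1>0$. Since $H_\Phi\not\equiv0$, the Weierstrass preparation theorem and Puiseux's theorem (see \cite{ps}) give a finite factorization
\[
H_\Phi(x)=h(x)\,x_1^{M}\prod_k\big(x_2-\gamma_k(x_1)\big)
\]
near the origin. Here $h$ is analytic, $h(0)\neq0$, and each $\gamma_k$ is a convergent complex power series in a root of $x_1$, with no constant term. Let $z_kx_1^{\mu_k}$ be the leading term of $\gamma_k$, with $\mu_k=\infty$ if $\gamma_k=0$. Compose the $k$th factor with $D_j$ and multiply it by $2^{j_1\min\{\kappa,\mu_k\}}$. The result converges in $C^\infty$ to
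\[
2^{-\sigma}x_2\quad(\mu_k>\kappa),\qquad2^{-\sigma}x_2-z_kx_1^{\kappa}\quad(\mu_k=\kappa),\qquad-z_kx_1^{\mu_k}\quad(\mu_k<\kappa).
\]
The first limit satisfies $V_\phi(2^{-\sigma}x_2)=2^{-\sigma}\neq0$. For large $L$, the other two have no zeros on $K\cap\{x_1>0\}$, and neither does the limit of $h(D_jx)x_1^M$. As $H_{\Phi_j}$ is a constant multiple of $H_\Phi\circ D_j$, this proves \eqref{trans}.
\end{proof}

The last paragraph is unnecessary if the limit $\phi$ is assumed to satisfy \eqref{fold} on the axis, as it is in the edge estimates of \cite{gressman}. Its purpose is to remove that assumption, and to cover phases such as $x_1^2(1+x_2)$, whose polygon has an axis vertex and no compact edge.

We conclude that there is an integer $N\geq L$ such that, for every $j\in J_N$,
\begin{enumerate}
\item[(i)] the estimates \eqref{bv} and \eqref{loc} hold for $\Phi_j$ and $K_j$ with constant $N$;
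\item[(ii)] $|\nabla\Phi_j|\geq2/N$ on $K_j$;
\item[(iii)] if $\dist(j,\mathcal R)\geq N$, then $|\partial_1\Phi_j|,|\partial_2\Phi_j|\geq2/N$ on $K_j$.
\end{enumerate}
Otherwise, choosing a counterexample for each $N$ would contradict Lemma \ref{limits} and Proposition \ref{local}. Fix such an $N$ and let $U:=(-2^{-N},2^{-N})^2$.

\subsection{Summation}

Let $\psi\in C_c^\infty(U)$. The amplitudes $\psi_j:=\eta_j\cdot(\psi\circ D_j)$ are bounded in $C^2$. Put
\[
\lambda_j:=2^{-d(j)}\lambda,\qquad\epsilon_j:=4^{d(j)-|j|}\epsilon,\qquad\xi^j:=2^{d(j)}D_j\xi,
\]
and $I_j:=I(\Phi_j,\psi_j;\lambda_j,\epsilon_j,\xi^j)$. Changing variables in each piece gives
\begin{equation}\label{sum}
I(\Phi,\psi;\lambda,\epsilon,\xi)=\sum_{j\in J_N}2^{-|j|}I_j=\lambda^{-1}\epsilon^{-1/2}\sum_{j\in J_N}\lambda_j\epsilon_j^{1/2}I_j .
\end{equation}
We must show that the last sum is $O(\Lambda(\epsilon)^s)$. Each of its terms is $O(1)$ by (i), and vanishes unless $\epsilon_j\lesssim1$.

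Call $j$ \emph{stationary} if $|\nabla\Phi_j+\xi^j|\leq1/N$ at some point of $K_j$. We claim that the number of stationary indices is bounded independently of $\xi$.

If $j$ is stationary and $\dist(j,\mathcal R)\geq N$, then (iii) gives $2^{d(j)-j_k}|\xi_k|\approx1$ for $k=1,2$. Let $\alpha$ be a vertex with $d(j)=\alpha\cdot j$. Then $\xi$ determines $\alpha\cdot j-j_1$ and $\alpha\cdot j-j_2$ up to $O(1)$. These two linear forms have determinant $1-|\alpha|\neq0$, so each vertex accounts for $O(1)$ indices.

Any other stationary $j$ equals $\tau w+O(1)$ for one of the directions $w$ of $\mathcal R$. By (ii),
\[
\max_{k=1,2}\,2^{\tau(d(w)-w_k)}|\xi_k|\approx|\xi^j|\approx1 .
\]
Both numbers $d(w)-w_k$ are positive. Indeed, if $w$ is normal to a compact edge, then $w_1,w_2>0$, and the edge has an endpoint $\alpha$ with $\alpha_k\geq1$ and $|\alpha|\geq2$. Otherwise $w$ is $(1,0)$ or $(0,1)$, and $d(w)$ is $a$ or $a'$, hence at least $2$. So $\xi$ determines $\tau$ up to $O(1)$, which proves the claim.

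For nonstationary $j$, let $f:=\Phi_j+\xi^j\cdot x$. The field $\nabla f/|\nabla f|^2$ and its derivatives are uniformly bounded on $K_j$. Integrating by parts zero, one, or two times, and using \eqref{bv} in the middle case, we get
\[
|I_j|\lesssim\min\big\{1,\ \lambda_j^{-1}\Lambda(\epsilon_j),\ \lambda_j^{-2}\epsilon_j^{-2}\big\}.
\]
Take the geometric mean of the middle bound, with weight $7/8$, and the smaller of the other two, with weight $1/8$. Since $\epsilon_j\lesssim1$ and $\Lambda(\epsilon_j)\lesssim\epsilon_j^{-1/8}$, this yields
\begin{equation}\label{gain}
\lambda_j\epsilon_j^{1/2}|I_j|\lesssim\epsilon_j^{1/8}\min\{\lambda_j,\lambda_j^{-1}\}^{1/8}.
\end{equation}

Fix a vertex $\alpha$ and consider the indices with $d(j)=\alpha\cdot j$ and $\epsilon_j\lesssim1$. In terms of the integers $k:=\alpha\cdot j$ and $l:=\alpha\cdot j-|j|$, we have $\lambda_j=2^{-k}\lambda$ and $\epsilon_j=4^l\epsilon$. Summing the right side of \eqref{gain} over all possible pairs $(k,l)$ gives at most
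\[
\sum_{l\,:\,4^l\epsilon\lesssim1}(4^l\epsilon)^{1/8}\ \sum_{k\in\Z}\min\{2^{-k}\lambda,\,2^k\lambda^{-1}\}^{1/8}\lesssim1 .
\]
If $\alpha_1\neq\alpha_2$, the map $j\mapsto(k,l)$ is injective, so this vertex contributes $O(1)$. If $\alpha_1=\alpha_2$, then $\alpha_1\geq2$, so $l=(\alpha_1-1)|j|$ determines $|j|$, and $4^l\epsilon\lesssim1$ forces $|j|\lesssim\Lambda(\epsilon)$. Each pair $(k,l)$ then comes from at most $|j|+1\lesssim\Lambda(\epsilon)$ indices. Adding over the finitely many vertices shows that the last sum in \eqref{sum} is $O(\Lambda(\epsilon)^s)$, which proves Theorem \ref{main}. \qed

\end{document}
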